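\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}
\title{Which weighted group algebras are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated groups $G$ that carry a weight $\om$ for which $\ell^1(G,\om)$ is isomorphic to an operator algebra. They are the groups in which $\sum_n H(X_1\cdots X_n)/n^2$ converges for every stationary random sequence $(X_i)$ of generators, where $H$ is the Shannon entropy. Such a group has growth at most $\exp(O(n/\ln n))$, so no weight on a group of exponential growth gives an operator algebra. The weight can be taken to depend only on the word length if and only if the balls $F^n$ satisfy $\sum_n \ln|F^n|/n^2<\infty$. We also characterize the weights in question on an arbitrary discrete group. In particular, the polynomial weight of degree $\beta$ on an infinite group gives an operator algebra exactly when the group has polynomial growth of order less than $2\beta$. The Heisenberg group, free groups and groups of intermediate growth serve as examples.
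\end{abstract}

\maketitle

\section{Introduction}

The problem studied here goes back to Varopoulos \cite{V}, who found that the convolution algebra $\ell^1(\Z,(1+|n|)^\beta)$ is isomorphic to a quotient of a uniform algebra precisely when $\beta>1/2$. Such quotients are {\it operator algebras}, that is, closed subalgebras of the algebra of bounded operators on a Hilbert space, and in this form the problem makes sense for every discrete group $G$. A {\it weight} on $G$ is a function $\om:G\to(0,\infty)$ for which
$$\Om(s,t):=\frac{\om(st)}{\om(s)\om(t)}\le 1\qquad(s,t\in G).$$
The functions $f$ with $\sum_x|f(x)|\om(x)<\infty$ then form a Banach algebra $\ell^1(G,\om)$ under convolution. Let us call $\om$ an {\it operator weight} if $\ell^1(G,\om)$ is isomorphic to an operator algebra.

Suppose that $G$ is infinite and generated by a finite symmetric set $F$ containing the identity, and let $\tau$ be the word length. Lee, Samei and Spronk \cite{LSS} treated groups of polynomial growth, say of order $d$. They proved that $e^{C\tau^\alpha}$ is an operator weight for $0<\alpha<1$, and that $(1+\tau)^\beta$ is one for $\beta>(d+1)/2$, or for $\beta>d/2$ when $|F^n|$ is a polynomial in $n$. Their argument covers all $\beta>d/2$, as is recorded by \"Oztop, Samei and Shepelska \cite{OSS}, who extended the underlying estimate to concave functions of $\tau$. Samei and Shepelska \cite{SS} verified an estimate of the same kind for groups of growth at most $\exp(n^{\alpha_0})$, $\alpha_0<1$, and for countable locally finite groups. Much less has been shown in the negative direction. Apart from failures of Arens regularity, the results we know of are that $\beta>d/2$ is necessary on $\Z^d$ \cite{GLSS}, and that polynomial weights fail on the free group \cite{LSS}. The latter was offered in \cite{LSS} as evidence that operator weights might require polynomial growth.

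Our aim is to give conditions that are both necessary and sufficient. The main result, Theorem \ref{T:main}, says that {\it $G$ has an operator weight if and only if}
\begin{equation}\label{E}
\sum_{n=1}^\infty\frac{H(X_1\cdots X_n)}{n^2}<\infty\quad\text{for every stationary $F$-valued sequence }(X_i),
\end{equation}
where $H$ is the Shannon entropy. No symmetry or regularity is assumed of the weight. Along the way we show that the existence of an operator weight forces
$$\ln|F^n|=O(n/\ln n).$$
This excludes every weight on every group of exponential growth, and also on some groups of subexponential growth. For {\it radial} weights, those which are functions of $\tau$, the answer depends on growth alone: {\it $G$ has a radial operator weight if and only if}
\begin{equation}\label{G}
\sum_{n=1}^\infty\frac{\ln|F^n|}{n^2}<\infty .
\end{equation}
The dividing line thus lies near $\exp(n/\ln n)$, far above polynomial growth.

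The starting point is a criterion for an individual weight. We show that the sufficient condition used in \cite{LSS}, namely that $\Om$ be a Littlewood multiplier, is also necessary. The method of this step is Pisier's \cite{Pis}, who proved the corresponding statement for kernels of the form $\varphi(st)$. It follows that $(1+\tau)^\beta$ is an operator weight if and only if $G$ has polynomial growth and $\beta>d/2$.

Section \ref{S:prelim} collects the background on injective algebras, Littlewood multipliers, growth and entropy. Section \ref{S:weights} contains the criterion for a weight and its application to polynomial and exponential weights. The two existence theorems are proved in Section \ref{S:groups}. In Section \ref{S:remarks} we comment on $Q$-algebras and on groups that are not finitely generated, and Section \ref{S:examples} is devoted to examples.

\section{Preliminaries}\label{S:prelim}

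Groups carry the discrete topology throughout, and $e_G$ denotes the identity of $G$.

\subsection{Injective algebras and weighted group algebras}

A Banach algebra $\mathcal A$ is {\it injective} if its multiplication $m$ is bounded on the injective tensor product $\mathcal A\otimes_\eps\mathcal A$. We write $\norm{m}_\eps\in[0,\infty]$ for the corresponding norm.

\begin{thm}[{\cite[Theorem 2.8]{LSS}}]\label{T:LSS}
A weight $\om$ on a group $G$ is an operator weight if and only if $\ell^1(G,\om)$ is injective.
\end{thm}

For a finitely supported $U:G\times G\to\C$ put
$$\norm{U}_\eps=\sup\Big\{\Big|\sum_{s,t}U(s,t)a_sb_t\Big|:|a_s|\le1,\ |b_t|\le1\Big\}.$$
This is the injective norm of $\sum_{s,t}U(s,t)\frac{\delta_s}{\om(s)}\otimes\frac{\delta_t}{\om(t)}$. Hence, for $\ell^1(G,\om)$, the number $\norm{m}_\eps$ is the best constant in
\begin{equation}\label{eq:m}
\sum_{x\in G}\Big|\sum_{st=x}\Om(s,t)U(s,t)\Big|\le\norm{m}_\eps\norm{U}_\eps .
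\end{equation}
We shall also use that every weight satisfies
\begin{equation}\label{eq:inverse}
\om(x)\om(x^{-1})\ge\om(e_G)\ge1\qquad(x\in G).
\end{equation}

\subsection{Littlewood multipliers}

To a weight $\om$ we attach the quantity
$$\Lambda(\om)=\sup_E\Big(\frac1{|E|}\sum_{s,t\in E}\Om(s,t)^2\Big)^{1/2},$$
where $E$ runs over the non-empty finite subsets of $G$. By a theorem of Varopoulos (see \cite[Theorem 0.2]{Pis}), $\Lambda(\om)$ is finite exactly when $\Om$ is a {\it Littlewood multiplier}, that is, the sum of a kernel whose rows are bounded in $\ell^2$ and a kernel whose columns are bounded in $\ell^2$. We work directly with $\Lambda(\om)$. Clearly
\begin{equation}\label{eq:u}
\Om(s,t)\le\max\{u(s),u(t)\}\ \text{ for all } s,t\quad\Longrightarrow\quad\Lambda(\om)^2\le2\sum_{x\in G}u(x)^2 .
\end{equation}

Two classical inequalities are needed. The first is Littlewood's \cite{Lit}:
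\begin{equation}\label{eq:Lit}
\sum_s\Big(\sum_t|U(s,t)|^2\Big)^{1/2}\le\sqrt2\norm{U}_\eps .
\end{equation}
The second is the non-commutative Khintchine inequality for the trace norm $\norm{\cdot}_{S_1}$.

\begin{thm}[{Lust-Piquard and Pisier \cite{LPP}; see \cite[Theorem 1.6]{Pis}}]\label{T:LPP}
Let $(A_x)$ and $(B_x)$ be finite families of square matrices of the same size, with $\sum_xB_x^*B_x\le I$ and $\sum_xB_xB_x^*\le I$. If the $z_x$ are independent and uniformly distributed on the unit circle, then
$$\Big|\sum_x\operatorname{tr}(A_xB_x^*)\Big|\le2\,\mathbb E\Big\|\sum_xz_xA_x\Big\|_{S_1}.$$
\end{thm}

\subsection{Growth of groups}

Let $F$ be a finite symmetric generating set of $G$ containing $e_G$. Put $F^0=\{e_G\}$ and $\tau(x)=\min\{n:x\in F^n\}$. If $|F^n|$ is bounded by a polynomial, then the theorems of Gromov \cite{Gro}, Bass \cite{B} and Guivarc'h \cite{Gui} provide an integer $d(G)$ and a constant $c\ge1$ with
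\begin{equation}\label{eq:Bass}
c^{-1}n^{d(G)}\le|F^n|\le c\,n^{d(G)}\qquad(n\ge1).
\end{equation}
As in \cite{LSS}, the polynomial and exponential weights are denoted by
$$\om_\beta=(1+\tau)^\beta\qquad\text{and}\qquad\sg_{\alpha,C}=e^{C\tau^\alpha}.$$
The following estimate is that of \cite[Theorem 2.2]{OSS}. We repeat the short proof, since we need it with no assumption on the group.

\begin{lem}\label{L:concave}
Let $\ell:G\to[0,\infty)$ be subadditive, and let $\rho:[0,\infty)\to[0,\infty)$ be concave and non-decreasing with $\rho(0)=0$. Then $\om=e^{\rho\circ\ell}$ is a weight and
$$\Lambda(\om)^2\le2\sum_{x\in G}e^{2\rho(2\ell(x))-4\rho(\ell(x))}.$$
\end{lem}

\begin{proof}
For $0\le a\le b$, concavity gives $\rho(a+b)-\rho(a)-\rho(b)\le\rho(2a)-2\rho(a)\le0$. Taking $\{a,b\}=\{\ell(s),\ell(t)\}$, we see that \eqref{eq:u} applies with $u=e^{\rho(2\ell)-2\rho(\ell)}\le1$.
\end{proof}

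\begin{lem}\label{L:dyadic}
If $(a_n)_{n\ge1}$ is non-negative and subadditive, then $\sum_na_n/n^2$ converges if and only if $\sum_k2^{-k}a_{2^k}$ does.
\end{lem}

\begin{proof}
For $2^k\le n<2^{k+1}$ the binary expansion of $n$ gives $a_n\le\sum_{j\le k}a_{2^j}$. Hence $\sum_na_n/n^2\le2\sum_j2^{-j}a_{2^j}$. Conversely, averaging $a_N\le a_n+a_{N-n}$ over $1\le n<N$ gives $a_N\le\frac4N\sum_{n<N}a_n$ for $N\ge2$. Hence $\sum_{k\ge1}2^{-k}a_{2^k}\le\frac{16}3\sum_na_n/n^2$.
\end{proof}

\subsection{Entropy of stationary sequences}

Let $p$ be a finitely supported probability on $G$, and let $q\ge0$ satisfy $\sum_xq(x)\le1$. With the convention $0\ln0=0$, put
$$H(p,q)=-\sum_xp(x)\ln q(x)\in[0,\infty],\qquad H(p)=H(p,p).$$
The entropy $H(p)$ is concave in $p$, the function $H(p,q)$ is lower semicontinuous in $q$, and Gibbs' inequality states that
\begin{equation}\label{eq:Gibbs}
H(p)\le H(p,q).
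\end{equation}

Let $\M$ be the set of shift-invariant probability measures on $F^\N$, that is, the laws of stationary $F$-valued sequences. It is convex, and it is compact and metrizable in the weak$^*$ topology. For $\mu\in\M$ let $\mu_n$ be the image of $\mu$ under $(x_i)\mapsto x_1\cdots x_n\in G$. The map $\mu\mapsto\mu_n$ is affine and continuous. The sequence $H(\mu_n)$ is subadditive, since the entropy of a product of two random elements is at most the sum of their entropies. By Lemma \ref{L:dyadic}, condition \eqref{E} is therefore equivalent to
\begin{equation}\label{eq:Phi}
\Phi(\mu):=\sum_{j=0}^\infty2^{-j}H(\mu_{2^j})<\infty\qquad\text{for all }\mu\in\M .
\end{equation}

\section{Weights that give operator algebras}\label{S:weights}

\subsection{The case of an arbitrary weight}

The upper estimate below is a form of the Littlewood multiplier argument of \cite{LSS}. For the lower estimate we randomize along the sets $\{(s,t):st=x\}$ and apply Theorem \ref{T:LPP}, as in \cite{Pis}.

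\begin{thm}\label{T:criterion}
For every group $G$ and every weight $\om$ on $G$,
$$\frac{\Lambda(\om)}{2\sqrt2}\le\norm{m}_\eps\le4\Lambda(\om).$$
In particular, $\om$ is an operator weight if and only if $\Lambda(\om)<\infty$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda(\om)$, and fix a non-empty finite set $E\subseteq G$.

By averaging, each non-empty $E'\subseteq E$ contains an element $s$ such that $\sum_{t\in E'}(\Om(s,t)^2+\Om(t,s)^2)\le2\Lambda^2$. Removing such elements one at a time, we enumerate $E$ as $s_1,\dots,s_n$ so that
$$\sum_{j\ge i}\big(\Om(s_i,s_j)^2+\Om(s_j,s_i)^2\big)\le2\Lambda^2\qquad(1\le i\le n).$$
Let $U$ be supported in $E\times E$. Split $\sum_{i,j}\Om(s_i,s_j)|U(s_i,s_j)|$ into the parts $j\ge i$ and $j<i$. By the Cauchy--Schwarz inequality and \eqref{eq:Lit}, applied to $U$ and to its transpose respectively, each part is at most $2\Lambda\norm{U}_\eps$. Thus $\norm{m}_\eps\le4\Lambda$.

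For the other inequality put
$$r_s=\sum_{t\in E}\Om(s,t)^2,\qquad c_t=\sum_{s\in E}\Om(s,t)^2,\qquad W=\sum_{s\in E}r_s=\sum_{t\in E}c_t .$$
For $x\in E\cdot E$ define $E\times E$ matrices by
$$A_x(s,t)=1_{\{st=x\}}\sqrt{r_sc_t}\,\Om(s,t),\qquad B_x(s,t)=1_{\{st=x\}}\frac{\Om(s,t)}{\sqrt{\max\{r_s,c_t\}}}.$$
If $V$ is a matrix of operator norm at most $1$, then $U(s,t)=\sqrt{r_s}\,V(s,t)\sqrt{c_t}$ satisfies $\norm{U}_\eps\le W$. So \eqref{eq:m} and trace duality give
$$\Big\|\sum_xz_xA_x\Big\|_{S_1}\le\norm{m}_\eps W\qquad\text{whenever all } |z_x|=1 .$$
Each $B_x$ has at most one non-zero entry in each row and in each column. Hence $\sum_xB_xB_x^*$ and $\sum_xB_x^*B_x$ are diagonal, and their entries are at most $1$ by the definition of $r_s$ and $c_t$. Theorem \ref{T:LPP} now yields
$$\sum_{s,t\in E}\frac{\Om(s,t)^2}{W}\sqrt{\min\{r_s,c_t\}}\le2\norm{m}_\eps .$$
With respect to the probability $\Om^2/W$ on $E\times E$, the function $1/\min\{r_s,c_t\}\le1/r_s+1/c_t$ has mean at most $2|E|/W$. By Jensen's inequality for $y\mapsto y^{-1/2}$, the left side above is at least $(W/(2|E|))^{1/2}$. Taking the supremum over $E$ gives the lower estimate. The last assertion follows from Theorem \ref{T:LSS}.
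\end{proof}

\subsection{The case of polynomial weights}

From here to the end of Section \ref{S:groups}, $G$ is an infinite finitely generated group with $F$ and $\tau$ as above. Nothing is assumed about its growth.

\begin{lem}\label{L:lower}
If $\om=e^{\rho\circ\tau}$ is a weight and $\rho(n+1)-\rho(n)\to0$, then $\sum_x\om(x)^{-2}\le\Lambda(\om)^2$.
\end{lem}

\begin{proof}
Since $|\tau(st)-\tau(s)|\le\tau(t)$, we have $\Om(s,t)\to1/\om(t)$ for fixed $t$ as $\tau(s)\to\infty$. As $|F^n|\to\infty$, it follows for each $k$ that
$$\sum_{t\in F^k}\om(t)^{-2}=\lim_{n\to\infty}\frac1{|F^n|}\sum_{s\in F^n}\sum_{t\in F^k}\Om(s,t)^2\le\Lambda(\om)^2 .$$
Now let $k\to\infty$.
\end{proof}

\begin{thm}\label{T:poly}
Let $\beta>0$. Then $\ell^1(G,\om_\beta)$ is isomorphic to an operator algebra if and only if $G$ has polynomial growth and $\beta>d(G)/2$. For such a group, $\norm{m}_\eps$ is comparable to $(2\beta-d(G))^{-1/2}$ as $\beta$ decreases to $d(G)/2$.
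\end{thm}

\begin{proof}
Lemmas \ref{L:concave} and \ref{L:lower}, with $\rho(r)=\beta\ln(1+r)$, give
$$\sum_x\om_\beta(x)^{-2}\le\Lambda(\om_\beta)^2\le2\cdot4^\beta\sum_x\om_\beta(x)^{-2}.$$
If the sum is finite, then $|F^n|=O(n^{2\beta})$, so $G$ has polynomial growth. For a group of polynomial growth,
$$\sum_x\om_\beta(x)^{-2}=\sum_{n\ge0}|F^n|\big((n+1)^{-2\beta}-(n+2)^{-2\beta}\big).$$
By \eqref{eq:Bass} this is comparable to $\sum_{n\ge1}n^{d(G)-2\beta-1}$, uniformly for $\beta$ in compact subsets of $(0,\infty)$. Now apply Theorem \ref{T:criterion}.
\end{proof}

\subsection{The case of exponential weights}

\begin{thm}\label{T:exp}
Let $0<\alpha<1$. Then $\ell^1(G,\sg_{\alpha,C})$ is isomorphic to an operator algebra\\
$(i)$ for some $C>0$ if and only if $\ln|F^n|=O(n^\alpha)$;\\
$(ii)$ for all $C>0$ if and only if $\ln|F^n|=o(n^\alpha)$.
\end{thm}

\begin{proof}
The same two lemmas give
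$$\sum_xe^{-2C\tau(x)^\alpha}\le\Lambda(\sg_{\alpha,C})^2\le2\sum_xe^{-2C(2-2^\alpha)\tau(x)^\alpha}.$$
Put $v=\limsup_n n^{-\alpha}\ln|F^n|$. The left side is infinite if $v>2C$, and the right side is finite if $v<2C(2-2^\alpha)$. Both claims follow from Theorem \ref{T:criterion}.
\end{proof}

\section{Groups that carry an operator weight}\label{S:groups}

\subsection{The case of radial weights}

We state the construction for a general length function, as it will be used again in Section \ref{S:remarks}.

\begin{lem}\label{L:construct}
Let $\Gamma$ be any group, and let $\ell:\Gamma\to\{0,1,2,\dots\}$ be subadditive with $\ell(e_\Gamma)=0$. Suppose that $v(n)=\ln|\{x:\ell(x)\le n\}|$ satisfies $\sum_{n\ge1}v(n)/n^2<\infty$. Then $\Gamma$ has an operator weight of the form $e^{\rho\circ\ell}$.
\end{lem}

\begin{proof}
Put $a_k=v(2^{k+1})+k$. Since $v$ is non-decreasing, $\sum_k2^{-k}a_k<\infty$. Hence
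$$\rho(r)=\sum_{k\ge0}a_k\min\{2^{-k}r,1\}$$
is finite, concave and non-decreasing, and $\rho(0)=0$. Every term makes a non-negative contribution to $2\rho(r)-\rho(2r)$, and for $r\ge2^k$ the $k$th term contributes $a_k$. Grouping together the elements with $2^k\le\ell(x)<2^{k+1}$, we get from Lemma \ref{L:concave} that
$$\Lambda(e^{\rho\circ\ell})^2\le2e^{v(0)}+2\sum_{k\ge0}e^{v(2^{k+1})-2a_k}<\infty .$$
Theorem \ref{T:criterion} completes the proof.
\end{proof}

\begin{thm}\label{T:radial}
$G$ has a radial operator weight if and only if it satisfies \eqref{G}.
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{L:construct} with $\ell=\tau$.

Conversely, let $\om=e^{\rho\circ\tau}$ be an operator weight, so that $\Lambda=\Lambda(\om)<\infty$. Here $\rho$ need not be monotone, but $\rho\ge0$ by \eqref{eq:inverse}. The spheres $S_n=\{x:\tau(x)=n\}$ are non-empty and satisfy $S_{n+n'}\subseteq S_nS_{n'}$. In particular, at least $|S_{2n}|$ pairs in $S_n\times S_n$ have their product in $S_{2n}$. Taking $E=S_n$ in the definition of $\Lambda$, we obtain
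$$|S_{2n}|\,e^{2\rho(2n)-4\rho(n)}\le\Lambda^2|S_n| .$$
In terms of $b_k=2^{-k}\ln|S_{2^k}|\ge0$ and $p_k=2^{-k}\rho(2^k)\ge0$, this gives
$$2b_{k+1}-b_k\le4(p_k-p_{k+1})+2^{1-k}|\ln\Lambda| .$$
Summing over $0\le k<N$, we find that $\sum_{k=1}^Nb_k\le b_0+4p_0+4|\ln\Lambda|$ for every $N$. Moreover, binary expansion gives $\ln|S_n|\le\sum_{j\le k}2^jb_j$ for $n\le2^k$. Hence
$$2^{-k}\ln|F^{2^k}|\le2^{-k}\ln(2^k+1)+\sum_{j\le k}2^{j-k}b_j .$$
The right side is summable in $k$, and \eqref{G} follows from Lemma \ref{L:dyadic}.
\end{proof}

\subsection{The case of general weights}

A general weight may vary greatly over a sphere, so the preceding argument is no longer available. We will instead attach to each group element a number $K(x)$, which can be thought of as the length of a code for $x$, and telescope along each word separately. This requires a combinatorial lemma.

Let $N=2^k$. We denote by $\D_k$ the family of dyadic subintervals of $\{1,\dots,N\}$, including the singletons and the whole interval. If $J\in\D_k$ and $|J|>1$, then $J'$ and $J''$ are its left and right halves.

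\begin{lem}\label{L:tree}
Let $f:\D_k\to[0,\infty)$ satisfy $f(J)\le f(J')+f(J'')$ for $|J|>1$, and $f(J)\le A$ for $|J|=1$. Then
$$\sum_{J\in\D_k,\ |J|>1}\max\{f(J'),f(J'')\}\le\frac34\sum_{J\in\D_k}f(J)+3AN .$$
\end{lem}

\begin{proof}
For $|J|>1$ put $\theta(J)=f(J)/(f(J')+f(J''))\in[0,1]$, with $0/0=0$. Call the half of $J$ on which $f$ is larger {\it heavy}, choosing $J'$ in case of a tie. For $1\le i\le N$ let $J_j(i)$ be the dyadic interval of length $2^j$ containing $i$, and define
$$g_0(i)=f(\{i\}),\qquad g_j(i)=\theta(J_j(i))\,g_{j-1}(i)\quad(1\le j\le k).$$
Then $A\ge g_0\ge g_1\ge\dots\ge g_k\ge0$, and induction on $j$ shows that
\begin{equation}\label{eq:mass}
\sum_{i\in J}g_j(i)=f(J)\qquad(J\in\D_k,\ |J|=2^j).
\end{equation}
For $0\le j<k$ let $\eps_j(i)=1$ if $J_j(i)$ is heavy, and $\eps_j(i)=-1$ otherwise. By \eqref{eq:mass}, the sum to be estimated equals
\begin{equation}\label{eq:heavy}
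\sum_i\sum_{j<k}g_j(i)\frac{1+\eps_j(i)}2\le\frac34\sum_{J\in\D_k}f(J)+\frac12\sum_i\sum_{j<k}g_j(i)\Big(\eps_j(i)-\frac12\Big).
\end{equation}
Put $R_n=\sum_{j<n}(\eps_j-\frac12)$. For $k\ge1$, summation by parts and the inequality $y\le e^{y-1}$ give, at each point $i$,
$$\sum_{j<k}g_j\Big(\eps_j-\frac12\Big)=\sum_{n=1}^{k-1}(g_{n-1}-g_n)R_n+g_{k-1}R_k\le A\sum_{n=1}^ke^{R_n-1}.$$
The map $i\mapsto(\eps_j(i))_{j<k}$ is a bijection onto $\{-1,1\}^k$. So the mean of $e^{R_n}$ over $i$ is $q^n$, where $q=e^{-1/2}\cosh1<0.94$. Since $e^{-1}\sum_{n\ge1}q^n<6$, the last term in \eqref{eq:heavy} is at most $3AN$.
\end{proof}

Given a word $(x_1,\dots,x_n)$ with letters in $F$ and an interval $J\subseteq\{1,\dots,n\}$, we write $x_J\in G$ for the product of the $x_i$, $i\in J$, in increasing order of $i$.

\begin{thm}\label{T:necessary}
Let $\om$ be an operator weight on $G$, and put
$$B=36\ln\big(|F|+1+\Lambda(\om)^2\big)+16\max_{x\in F}\ln\om(x).$$
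Then $\Phi(\mu)\le B$ for every $\mu\in\M$, and
$$\ln|F^n|\le\frac{2Bn}{\log_2n}\qquad(n\ge2).$$
\end{thm}

\begin{proof}
By Theorem \ref{T:criterion}, $\Lambda=\Lambda(\om)$ is finite. Put $\gamma=\ln(|F|+1+\Lambda^2)$ and $a=\max_F\ln\om$.

{\it Step I: construction of $K$.} Let $0\le\kappa\in\ell^1(G)$. Applying the definition of $\Lambda$ to the finite sets $E_r=\{x:\kappa(x)>r\}$, $r>0$, we get
$$\sum_{s,t}\Om(s,t)^2\min\{\kappa(s),\kappa(t)\}=\int_0^\infty\sum_{s,t\in E_r}\Om(s,t)^2\,dr\le\Lambda^2\norm{\kappa}_1 .$$
Hence the order-preserving map
$$T\kappa(x)=e^{-\gamma}\Big(1_F(x)+\sum_{st=x}\kappa(s)\kappa(t)+\sum_{st=x}\Om(s,t)^2\min\{\kappa(s),\kappa(t)\}\Big)$$
sends $\{\kappa\ge0:\norm{\kappa}_1\le1\}$ into itself. The iterates $T^n0$ increase to a function $\kappa$ in this set, and $T\kappa=\kappa$ by monotone convergence. The first two terms of $T$ show that $\kappa>0$ everywhere. Put $K=\gamma-\ln\kappa$. Then $K\ge0$ and $\sum_xe^{-K(x)}\le1$. The three terms of $T$ give, in turn,
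\begin{align}
K(x)&\le2\gamma&&(x\in F),\label{K1}\\
K(st)&\le K(s)+K(t)&&(s,t\in G),\label{K2}\\
K(st)&\le\max\{K(s),K(t)\}-2\ln\Om(s,t)+\gamma&&(s,t\in G).\label{K3}
\end{align}

{\it Step II: an estimate for each word.} Let $N=2^k$ and $x_1,\dots,x_N\in F$. Since $F$ is symmetric, \eqref{eq:inverse} gives $\om(x_1\cdots x_N)\ge e^{-aN}$. By telescoping,
$$-\sum_{J\in\D_k,\ |J|>1}\ln\Om(x_{J'},x_{J''})=\sum_{i=1}^N\ln\om(x_i)-\ln\om(x_1\cdots x_N)\le2aN .$$
Put $\Sigma=\sum_{J\in\D_k}K(x_J)$. We estimate the singletons by \eqref{K1} and the other $N-1$ intervals by \eqref{K3}. By \eqref{K1} and \eqref{K2}, Lemma \ref{L:tree} applies to $f(J)=K(x_J)$ with $A=2\gamma$. Therefore
$$\Sigma\le2\gamma N+\Big(\frac34\Sigma+6\gamma N\Big)+4aN+\gamma N,$$
that is,
\begin{equation}\label{eq:word}
\sum_{J\in\D_k}K(x_J)\le(36\gamma+16a)N=B2^k .
\end{equation}

{\it Step III: entropy and growth.} Let $\mu\in\M$. Under $\mu$ the element $x_J$ has law $\mu_{|J|}$, so the mean of $K(x_J)$ is at least $H(\mu_{|J|})$ by \eqref{eq:Gibbs}. Integrating \eqref{eq:word} gives $\sum_{j\le k}2^{k-j}H(\mu_{2^j})\le B2^k$ for every $k$. Thus $\Phi(\mu)\le B$.

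Finally, write a given $x\in F^{2^k}$ as a product of $2^k$ letters. By \eqref{K2}, each of the $k+1$ levels of $\D_k$ contributes at least $K(x)$ to \eqref{eq:word}, so $K(x)\le B2^k/(k+1)$. Since $\sum_xe^{-K(x)}\le1$, it follows that $\ln|F^{2^k}|\le B2^k/(k+1)$. For general $n$, choose $k$ with $2^{k-1}<n\le2^k$.
\end{proof}

For the converse we need a single function $K$ that serves all stationary sequences at once. The variational step in the next proof is the familiar optimality condition for the capacity of a channel; compare \cite[Theorem 4.5.1]{Gal}.

\begin{lem}\label{L:code}
Suppose that $G$ satisfies \eqref{E}. Then there are a constant $M$ and a subadditive function $K:G\to[0,\infty)$ with $\sum_xe^{-K(x)}\le1$ such that, for every $n\ge1$ and all $x_1,\dots,x_n\in F$,
\begin{equation}\label{eq:windows}
\sum_{j\ge0}2^{-j}\sum_{|J|=2^j}K(x_J)\le Mn .
\end{equation}
Here $J$ runs over all subintervals of $\{1,\dots,n\}$ of length $2^j$, dyadic or not.
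\end{lem}

\begin{proof}
First, $M_0=\sup_\M\Phi$ is finite. Otherwise we could choose $\mu^{(i)}\in\M$ with $\Phi(\mu^{(i)})\ge4^i$. Concavity and positivity of entropy would then give $\Phi(\sum_{i\ge1}2^{-i}\mu^{(i)})=\infty$, contrary to \eqref{eq:Phi}.

Fix $k$, and let $\lambda\in\M$ maximize the continuous function $\Phi_k(\mu)=\sum_{j\le k}2^{-j}H(\mu_{2^j})$. For $\nu\in\M$ and $0<t<1$ put $\lambda^t=(1-t)\lambda+t\nu$. By \eqref{eq:Gibbs},
$$H(\lambda^t_n)=(1-t)H(\lambda_n,\lambda^t_n)+tH(\nu_n,\lambda^t_n)\ge(1-t)H(\lambda_n)+tH(\nu_n,\lambda^t_n).$$
Since $\Phi_k(\lambda^t)\le\Phi_k(\lambda)$, it follows that $\sum_{j\le k}2^{-j}H(\nu_{2^j},\lambda^t_{2^j})\le\Phi_k(\lambda)\le M_0$. Letting $t\to0$, we get
$$\sum_{j\le k}2^{-j}H(\nu_{2^j},\lambda_{2^j})\le M_0\qquad(\nu\in\M).$$
Let $\mu$ be a cluster point of these maximizers as $k\to\infty$. All the terms are non-negative and lower semicontinuous, so
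\begin{equation}\label{eq:cross}
\sum_{j\ge0}2^{-j}H(\nu_{2^j},\mu_{2^j})\le M_0\qquad(\nu\in\M).
\end{equation}

The function $p=\sum_{j\ge0}2^{-j-2}\mu_{2^j}$ has total mass $1/2$. Define $K:G\to[0,\infty]$ by
$$e^{-K(x)}=\sup\{p(y_1)\cdots p(y_r):r\ge1,\ y_1\cdots y_r=x\}.$$
Then $K$ is subadditive, and $\sum_xe^{-K(x)}\le\sum_{r\ge1}2^{-r}=1$. Moreover $K\le-\ln\mu_{2^j}+(j+2)\ln2$ for every $j$. So \eqref{eq:cross} gives
$$\sum_{j\ge0}2^{-j}\sum_x\nu_{2^j}(x)K(x)\le M:=M_0+6\ln2\qquad(\nu\in\M).$$
Given $x_1,\dots,x_n$, extend this word periodically, and let $\nu$ be the average of the point masses at its $n$ shifts. This choice of $\nu$ gives \eqref{eq:windows}. The case $n=1$ shows that $K\le M$ on $F$, so $K$ is finite everywhere.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
The following are equivalent:\\
$(i)$ $\ell^1(G,\om)$ is isomorphic to an operator algebra for some weight $\om$;\\
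$(ii)$ $G$ satisfies the entropy condition \eqref{E};\\
$(iii)$ there are a weight $\om\ge1$ and a positive $u\in\ell^1(G)$ such that $\Om(s,t)\le\max\{u(s),u(t)\}$ for all $s,t\in G$.
\end{thm}

\begin{proof}
Theorem \ref{T:necessary} shows that $(i)$ implies $(ii)$. By \eqref{eq:u} and Theorem \ref{T:criterion}, $(iii)$ implies $(i)$. Assume $(ii)$, and take $K$ and $M$ from Lemma \ref{L:code}.

A {\it bracketing} of a word $(x_1,\dots,x_n)$ is obtained by splitting $\{1,\dots,n\}$ into two non-empty intervals, and continuing in the same way until only singletons remain. At each split, call the shorter of the two pieces {\it short}, choosing the left one in case of a tie. We claim that every bracketed word with $n$ letters from $F$ satisfies
\begin{equation}\label{eq:short}
\sum_{I\text{ short}}K(x_I)\le8Mn .
\end{equation}

Let $I$ be any subinterval of $\{1,\dots,n\}$ and let $l\ge1$. For each residue class modulo $l$, the intervals $J\subseteq I$ of length $l$ whose left endpoint lies in that class are disjoint, and they cover all but at most $2l$ points of $I$. Since $K$ is subadditive and $K\le M$ on $F$, averaging over the $l$ classes gives
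\begin{equation}\label{eq:cut}
K(x_I)\le\frac1l\sum_{J\subseteq I,\ |J|=l}K(x_J)+2lM .
\end{equation}
Any two short intervals are disjoint or nested. If $I\subsetneq\tilde I$ are both short, then $\tilde I$ contains the interval from which $I$ was split off, so $|\tilde I|\ge2|I|$. Hence, for each $r\ge0$, the short intervals with $2^r\le|I|<2^{r+1}$ are pairwise disjoint, and there are at most $2^{-r}n$ of them. Apply \eqref{eq:cut} to these intervals with $l=2^j$, where $j=\lfloor r/2\rfloor$. Their total contribution to \eqref{eq:short} is at most
$$2^{-j}\sum_{J\subseteq\{1,\dots,n\},\ |J|=2^j}K(x_J)+2Mn\,2^{-\lceil r/2\rceil}.$$
Now sum over $r$. Each value of $j$ occurs twice, so the first terms add up to at most $2Mn$ by \eqref{eq:windows}. The second terms add up to $6Mn$. This proves \eqref{eq:short}.

For $x\in G$ define
$$L(x)=\inf\Big\{8Mn-\sum_{I\text{ short}}K(x_I)\Big\},$$
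where the infimum is over all $n\ge1$ and all bracketed words with $n$ letters from $F$ and product $x$. By \eqref{eq:short}, $0\le L(x)<\infty$. Concatenating bracketed words for $s$ and $t$ gives a bracketed word for $st$. Its short intervals are those of the two words, together with one more, whose product is either $s$ or $t$. Therefore
$$L(st)\le L(s)+L(t)-\min\{K(s),K(t)\}.$$
Thus $\om=e^L$ is a weight, and $(iii)$ holds with $u=e^{-K}$.
\end{proof}

\begin{rem}
Since $H(\mu_n)\le\ln|F^n|$, condition \eqref{G} implies \eqref{E}. We have not decided whether the converse holds, or equivalently, whether every group with an operator weight has a radial one. By Theorem \ref{T:necessary}, a counterexample would have to violate \eqref{G} while satisfying $\ln|F^n|=O(n/\ln n)$.
\end{rem}

\section{Remarks on $Q$-algebras and infinitely generated groups}\label{S:remarks}

A {\it $Q$-algebra} is a quotient of a uniform algebra. Commutative injective algebras are isomorphic to $Q$-algebras \cite{V}, and $Q$-algebras are operator algebras (see \cite{Dav}). So Theorem \ref{T:criterion} extends the result of Varopoulos to all weights on all abelian groups.

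\begin{cor}
Let $\om$ be a weight on an abelian group $G$. Then $\ell^1(G,\om)$ is isomorphic to a $Q$-algebra if and only if $\Lambda(\om)<\infty$.
\end{cor}

Without finite generation we have the following.

\begin{cor}
Let $G$ be any group.\\
$(i)$ If $G$ has an operator weight, then $G$ is countable, and each finitely generated subgroup satisfies \eqref{E} and has growth at most $\exp(O(n/\ln n))$.\\
$(ii)$ If $G$ is countable and each finitely generated subgroup satisfies \eqref{G}, then $G$ has an operator weight.\\
$(iii)$ A solvable or linear group has an operator weight if and only if it is countable and all its finitely generated subgroups are virtually nilpotent.
\end{cor}

\begin{proof}
$(i)$ From $\om(s)\le\om(st)\om(t^{-1})$ we get $\Om(s,t)\ge(\om(t)\om(t^{-1}))^{-1}$. Hence $\sum_t(\om(t)\om(t^{-1}))^{-2}\le\Lambda(\om)^2<\infty$, and $G$ is countable. Restriction to a subgroup does not increase $\Lambda$, so Theorem \ref{T:necessary} applies to each infinite finitely generated subgroup. For finite subgroups there is nothing to prove.

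$(ii)$ Exhaust $G$ by finite symmetric sets $F_1\subseteq F_2\subseteq\cdots$ containing $e_G$. Choose integers $1\le n_1<n_2<\cdots$ with $\sum_{n\ge n_i}n^{-2}\ln|F_i^n|\le2^{-i}$, and put
$$\ell(x)=\min\{n_{i_1}+\dots+n_{i_r}:r\ge0,\ x\in F_{i_1}\cdots F_{i_r}\}.$$
For $n_i\le n<n_{i+1}$ we have $\{x:\ell(x)\le n\}\subseteq F_i^n$. So Lemma \ref{L:construct} applies.

$(iii)$ By the theorems of Milnor, Wolf and Tits (see \cite[Chapter VII]{Har}), a finitely generated solvable or linear group either has exponential growth, or is virtually nilpotent and has polynomial growth. Now use $(i)$ and $(ii)$.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{The discrete Heisenberg group $\mathbb H_3(\Z)$}

This group has order of growth $4$. In \cite{LSS} the algebra $\ell^1(\mathbb H_3(\Z),\om_\beta)$ was shown to be isomorphic to an operator algebra for $\beta>5/2$, and not to be so for $\beta\le1/2$. By Theorem \ref{T:poly}, the exact range is $\beta>2$.

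\subsection{Free groups and other groups of exponential growth}

By Theorem \ref{T:necessary}, there is no weight $\om$ at all for which $\ell^1(\mathbb F_2,\om)$ is isomorphic to an operator algebra. The same holds for amenable groups of exponential growth, such as the lamplighter group $(\Z/2\Z)\wr\Z$.

\subsection{The first Grigorchuk group}

Erschler and Zheng \cite{EZ} proved that for this group $\ln\ln|F^n|/\ln n$ converges to a number $\alpha_0\approx0.7674$. By Theorem \ref{T:exp}, $\sg_{\alpha,C}$ is an operator weight for every $C>0$ if $\alpha_0<\alpha<1$, and for no $C>0$ if $0<\alpha<\alpha_0$. The summability estimate behind the first half already appears in \cite{SS}.

\subsection{Groups of nearly exponential growth}

Let $\eta\approx2.4675$ be the positive root of $X^3-X^2-2X-4$. Bartholdi and Erschler \cite{BE} proved the following. If a positive function $g$ satisfies $g(2R)\le2g(R)\le g(\eta R)$ for large $R$, then there are a finitely generated group and an integer $c\ge1$ such that
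$$\ln|F^n|\le g(cn)\quad\text{and}\quad g(n)\le\ln|F^{cn}|\qquad\text{for large } n.$$
As $\eta^{4/5}>2$, this applies whenever $g(R)/R$ is eventually non-increasing and $g(R)/R^{4/5}$ is eventually non-decreasing.

Take first $g(R)=R/(\ln R)^b$ with $b>0$. The resulting group has subexponential growth. By Theorem \ref{T:radial} it has a radial operator weight exactly when $b>1$. By Theorem \ref{T:necessary} it has no operator weight when $b<1$.

The same construction shows that the bound $O(n/\ln n)$ in Theorem \ref{T:necessary} cannot be replaced by $O(\delta_nn/\ln n)$ for any prescribed positive sequence $\delta_n\to0$. Choose integers $3\le N_1<N_2<\cdots$ such that $\delta_n\le4^{-i}$ for $n\ge N_i$, and take
$$g(R)=\sum_{i\ge1}\frac{\min\{R,\,R^{4/5}N_i^{1/5}\}}{2^i\ln N_i}.$$
This function has both monotonicity properties, and
$$\int_1^\infty\frac{g(R)}{R^2}\,dR=\sum_{i\ge1}\frac{\ln N_i+5}{2^i\ln N_i}<\infty .$$
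So the corresponding group satisfies \eqref{G} and has an operator weight. On the other hand, for $n=cN_i$ with $i$ large,
$$\ln|F^n|\ge\frac{N_i}{2^i\ln N_i}\ge\frac{2^i}{c}\cdot\frac{\delta_nn}{\ln n}.$$

\end{document}
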